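\documentclass[10pt,a4paper,reqno]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\usepackage{enumitem}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\setlist[itemize]{leftmargin=*}

\newcommand{\dd}{\mathrm{d}}
\newcommand{\mR}{\mathcal{R}}
\newcommand{\Ric}{\mathrm{Ric}}
\newcommand{\Id}{\mathrm{Id}}
\DeclareMathOperator{\Tr}{Tr}

\begin{document}

\title[Strong Heterotic solitons and parallel projections]{Three-dimensional strong Heterotic solitons and parallel projections}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Moroianu, Murcia and Shahbazi that a non-trivial strong Heterotic soliton on a compact three-manifold has constant dilaton and is either hyperbolic or a quotient of the Heisenberg group. We regard the curvature of the connection with torsion as an endomorphism of the tangent bundle. Once the dilaton is known to be constant, the soliton equations say that a multiple of this endomorphism is an orthogonal projection, and the strong condition says that the projection is parallel. Its rank then determines the geometry. The same formulation yields brief proofs that compact Einstein Heterotic solitons in three dimensions have constant dilaton and, when non-trivial, no essential deformations.
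\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{Background and motivation}

This note gives a simpler proof of the classification of compact three-dimensional strong Heterotic solitons, due to Moroianu, Murcia and Shahbazi \cite{MMS}. Heterotic solitons \cite{MMS4d,MMS} are the solutions of the bosonic equations of Heterotic supergravity \cite{BR} in the absence of gauge fields. The unknowns are a metric $g$, a closed one-form $\varphi$ and a three-form $H$. The equations depend on a constant $\kappa>0$ and are quadratic in the curvature of the metric connection $D$ with torsion $-H$. A soliton is called \emph{strong} when this curvature also obeys an equation of Yang-Mills type.

The proof in \cite[\S 4]{MMS} translates the system into Levi-Civita quantities. Constancy of the dilaton comes from a long identity for $H$, valid in all dimensions. A quadratic equation for the Ricci tensor, solved as in \cite{MMS4d}, then leaves three possible Ricci spectra. For the two that are not Einstein, the covariant derivative of a Ricci eigenvector is computed from the strong condition, and the Bochner formula discards one of them. A further curvature computation identifies the other with the Heisenberg group.

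Moroianu, Pino Carmona and Shahbazi have since studied a variant of the system in which the quadratic terms come from an auxiliary connection. When its torsion is parallel and non-zero they find the same two geometries \cite{MPSI}, appealing to \cite{MMS} to recognize the Heisenberg group. When its torsion vanishes they prove a rigidity theorem \cite{MPSII}.

Our approach is to work with $D$ throughout. In dimension three its curvature is an endomorphism $A$ of the tangent bundle, and for constant dilaton the Einstein equation of the system is simply:
\begin{equation*}
A=\kappa A^2\, .
\end{equation*}
Thus $\kappa A$ is a projection, and the three Ricci spectra are its three possible non-zero ranks. The strong condition is the Codazzi equation for $A$ with respect to $D$, and a Codazzi projection is parallel by the pigeonhole principle. Rank two is then visibly impossible, while in rank one the curvature of $D$ is exact and can be removed by adding a one-form to the connection.

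\subsection{Main results and overview}

\begin{itemize}
\item In Section \ref{sec:system} we write the strong Heterotic soliton system in terms of $A$. This requires only the vector algebra of Appendix \ref{app:curvature}.

\item In Section \ref{sec:strong} we prove the classification, Theorem \ref{thm:main}, including the values of all constants and the converse. The argument needs no expansion of the quadratic term in the Ricci tensor, no differential system for an eigenvector and no Bochner formula.

\item Section \ref{sec:Einstein} is a supplement, not needed for Theorem \ref{thm:main}. There we recover the two theorems of \cite{MMS} on compact Einstein solitons: constancy of the dilaton and infinitesimal rigidity.
\end{itemize}

\noindent
No result of \cite{MMS4d,MMS,MPSI,MPSII} is assumed, but several ideas are borrowed. Skew-symmetrizing the strong condition to control the dilaton is the idea of \cite[\S 4.3]{MMS}, and so is the flat connection in Proposition \ref{prop:Heisenberg}. In terms of $A$, each of these computations takes a few lines. For the Levi-Civita connection, Lemma \ref{lemma:parallel} is a classical fact on Codazzi tensors with two constant eigenvalues \cite[Chapter 16]{Besse}, and that theory is applied in \cite{MPSII} to the Ricci tensor of torsionless solitons. Our contribution is to observe that $\kappa A$ is a projection to which the Codazzi argument applies directly, with $D$ in place of the Levi-Civita connection.

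\section{The Heterotic soliton system on three-manifolds}
\label{sec:system}

\subsection{Preliminaries}

Throughout, $M$ is a connected oriented three-manifold without boundary and $\kappa>0$ is a constant. Given a metric $g=\langle\cdot,\cdot\rangle$, we identify vectors with one-forms and symmetric bilinear forms with symmetric endomorphisms. We write $\nabla$ for the Levi-Civita connection, $\delta$ for the codifferential, $\Delta=\delta\dd$ for the Laplacian on functions, $\nu$ for the volume form and $G=\Ric^g-\frac12 s_g\,\Id$ for the Einstein tensor. The cross product is defined by $\langle u\times v,w\rangle=\nu(u,v,w)$, and is parallel for every metric connection. The symbol $(e_i)$ stands for a local oriented orthonormal frame. For an endomorphism $B$ with adjoint $B^\ast$ we set $B^s=\frac12(B+B^\ast)$ and $|B|^2=\Tr(B^\ast B)$.

Every three-form is of the form $H=f\nu$ for a function $f$, and the metric connection with torsion $-H$ is:
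\begin{equation*}
D_uv=\nabla_uv-\tfrac12 f\,u\times v\, .
\end{equation*}
Let $\mR_{u,v}=[D_u,D_v]-D_{[u,v]}$ be its curvature. Following \cite{MMS}, we set:
\begin{equation*}
\Ric^D(v,w)=\sum_i\langle\mR_{e_i,v}w,e_i\rangle\, ,\quad
(\mR\circ\mR)(v,w)=\sum_i\langle\mR_{v,e_i},\mR_{w,e_i}\rangle\, ,\quad
|\mR|^2=\tfrac12\Tr(\mR\circ\mR)\, .
\end{equation*}
In the second formula the values of $\mR$ are paired as two-forms, so that the map $w\mapsto u\times w$ has norm $|u|$.

\begin{definition}[\cite{MMS}]
A triple $(g,\varphi,f)$, with $\varphi$ a closed one-form, is a \emph{Heterotic soliton} if:
\begin{equation}
\label{eq:soliton}
\Ric^D+D\varphi+\kappa\,\mR\circ\mR=0\, ,\qquad \delta\varphi+|\varphi|^2-f^2+\kappa|\mR|^2=0\, .
\end{equation}
It is \emph{strong} if, in addition:
\begin{equation}
\label{eq:strong}
-\sum_i(D_{e_i}\mR)_{e_i,v}+\mR_{\varphi,v}=0\, ,\qquad\forall\,v\in TM\, .
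\end{equation}
It has \emph{constant dilaton} if $\varphi=0$, and it is \emph{trivial} if $\varphi=0$, $f=0$ and $g$ is flat.
\end{definition}

\noindent
The general system also contains an equation between four-forms, which is empty here. In \eqref{eq:strong} the connection $D$ acts on all the arguments of $\mR$, as it does in the computations of \cite[\S 3.1, \S 4.3]{MMS}.

\subsection{Reformulation through the curvature endomorphism}

Every skew-symmetric endomorphism of $TM$ is the cross product with a vector, and $\times\colon\wedge^2TM\to TM$ is an isomorphism. Hence there is a unique endomorphism $A$ of $TM$ such that:
\begin{equation}
\label{eq:defA}
\mR_{u,v}w=A(u\times v)\times w\, .
\end{equation}
By Lemma \ref{lemma:curvature} it is given by:
\begin{equation}
\label{eq:A}
Aw=Gw+\tfrac14f^2w+\tfrac12\,\dd f\times w\, .
\end{equation}

\begin{proposition}
\label{prop:system}
A triple $(g,\varphi,f)$ with $\varphi$ closed is a Heterotic soliton if and only if:
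\begin{gather}
\dd f=f\varphi\, ,\label{eq:Maxwell}\\
A^s-\kappa A^\ast A+\nabla\varphi+\tfrac12(\delta\varphi)\,\Id=0\, ,\label{eq:Einstein}\\
\delta\varphi+|\varphi|^2+\kappa|A|^2=f^2\, .\label{eq:dilaton}
\end{gather}
It is strong if and only if the endomorphisms $S_u:=D_uA-\varphi(u)A$ also satisfy:
\begin{equation}
\label{eq:Codazzi}
S_uv=S_vu\, ,\qquad\forall\,u,v\in TM\, .
\end{equation}
\end{proposition}

\begin{proof}
By Lemma \ref{lemma:curvature}, the second equation in \eqref{eq:soliton} is \eqref{eq:dilaton}, and the first one reads:
\begin{equation*}
\langle v,Aw\rangle-\kappa\langle Av,Aw\rangle+\langle\nabla_v\varphi,w\rangle+\tfrac12f\,\nu(\varphi,v,w)-(\Tr A-\kappa|A|^2)\langle v,w\rangle=0\, .
\end{equation*}
By \eqref{eq:A}, the skew-symmetric part of the left-hand side is $\frac12\nu(f\varphi-\dd f,v,w)$. Its symmetric part is $Q-(\Tr Q)\,\Id$, where $Q$ is the left-hand side of \eqref{eq:Einstein}, and this vanishes exactly when $Q$ does.

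Since the cross product is $D$-parallel, \eqref{eq:strong} means that $\sum_iS_{e_i}(e_i\times v)=0$ for all $v$. For $v=e_3$ this is $S_{e_1}e_2=S_{e_2}e_1$, and $v=e_1,e_2$ give the other two components of \eqref{eq:Codazzi}.
\end{proof}

\section{Classification of strong Heterotic solitons}
\label{sec:strong}

\begin{lemma}
\label{lemma:dilaton}
If $(g,\varphi,f)$ is a strong Heterotic soliton and $M$ is compact, then $f$ is constant and $\varphi=0$.
\end{lemma}

\begin{proof}
Only the skew-symmetric part of $A$ contributes to $\sum_je_j\times Ae_j$, so by \eqref{eq:A} this sum equals $\dd f$. Applying $D_u-\varphi(u)$ gives $\sum_je_j\times S_ue_j=D_u\dd f-\varphi(u)\,\dd f$. We take the trace in $u$ and use \eqref{eq:Codazzi}:
\begin{equation*}
-\Delta f-\langle\varphi,\dd f\rangle=\sum_{i,j}\langle e_i\times e_j,S_{e_i}e_j\rangle=0\, .
\end{equation*}
Multiplying by $f$, using \eqref{eq:Maxwell} and integrating, we find $2\int_M|\dd f|^2\nu=0$. So $f$ is constant. If $f\neq0$, then $\varphi=0$ by \eqref{eq:Maxwell}. If $f=0$, then $\varphi=0$ by integration of \eqref{eq:dilaton}.
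\end{proof}

\begin{lemma}
\label{lemma:projection}
A triple $(g,0,f)$ is a Heterotic soliton if and only if $P:=\kappa A$ is an orthogonal projection of rank $\kappa f^2$.
\end{lemma}

\begin{proof}
When $\varphi=0$, Equation \eqref{eq:Maxwell} says that $\dd f=0$, which by \eqref{eq:A} means that $P$ is symmetric. Equation \eqref{eq:Einstein} then becomes $P^2=P$, and \eqref{eq:dilaton} becomes $|P|^2=\kappa f^2$.
\end{proof}

\begin{lemma}
\label{lemma:parallel}
A Heterotic soliton $(g,0,f)$ is strong if and only if $DP=0$.
\end{lemma}

\begin{proof}
If $DP=0$, then \eqref{eq:Codazzi} holds. Conversely, assume \eqref{eq:Codazzi}. The tensor $\tau(u,v,w)=\langle(D_uP)v,w\rangle$ is then totally symmetric, because $P$ is symmetric and $D$ is metric. Differentiating $P^2=P$ gives:
\begin{equation*}
\tau(u,Pv,w)+\tau(u,v,Pw)=\tau(u,v,w)\, .
\end{equation*}
Hence $\tau$ vanishes whenever two of its arguments both lie in the kernel of $P$ or both lie in its image. Among any three eigenvectors of $P$ there are two such vectors, so $\tau=0$.
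\end{proof}

\noindent
For a constant $f\neq0$, we realize the Heisenberg group $\mathrm{H}_3$ as $\mathbb{R}^3$, with its standard orientation and the product $(x,y,z)(x',y',z')=(x+x',y+y',z+z'+fxy')$. It carries the left-invariant metric:
\begin{equation*}
g_f=\dd x^2+\dd y^2+(\dd z-fx\,\dd y)^2\, .
\end{equation*}
Below we use the following formula: if a one-form $\theta$ is parallel for a connection with torsion $T$, then $\dd\theta(u,v)=\theta(T(u,v))$.

\begin{proposition}
\label{prop:Heisenberg}
Let $(g,0,f)$ be a strong Heterotic soliton with $g$ complete, $M$ simply connected and $P$ of rank one or two. Then the rank is one, and there is an orientation-preserving isometry from $(M,g)$ to $(\mathrm{H}_3,g_f)$. Conversely, $(g_f,0,f)$ is a strong Heterotic soliton when $\kappa f^2=1$.
\end{proposition}

\begin{proof}
Either the kernel or the image of $P$ is a line bundle. It is $D$-parallel by Lemma \ref{lemma:parallel}, hence spanned by a unit vector field $\xi$ with $D\xi=0$. Then:
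\begin{equation*}
0=\mR_{u,v}\xi=A(u\times v)\times\xi\, ,
\end{equation*}
so the image of $A$ lies in $\mathbb{R}\xi$. Thus the rank $\kappa f^2$ is one and $A=f^2\,\xi\otimes\xi$.

Let $Jw=\xi\times w$. From \eqref{eq:defA} and from the torsion $-f\,u\times v$ of $D$ we get:
\begin{equation*}
\mR_{u,v}=f^2\langle u\times v,\xi\rangle\,J\, ,\qquad\dd\xi(u,v)=-f\langle u\times v,\xi\rangle\, .
\end{equation*}
Since $DJ=0$, the metric connection $\bar D_u:=D_u+f\,\xi(u)J$ has curvature:
\begin{equation}
\label{eq:flat}
\bar\mR=\mR+f\,\dd\xi\otimes J=0\, .
\end{equation}
Its torsion is:
\begin{equation}
\label{eq:torsion}
-f\,u\times v+f\,\xi(u)Jv-f\,\xi(v)Ju=-f\langle u\times v,\xi\rangle\,\xi\, ,
\end{equation}
as one sees by taking first $u=\xi$ and then $u,v\perp\xi$. As $\bar D\xi=0$, there is a global $\bar D$-parallel oriented orthonormal coframe $(\theta_1,\theta_2,\xi)$, and \eqref{eq:torsion} gives:
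\begin{equation*}
\dd\theta_1=\dd\theta_2=0\, ,\qquad\dd\xi=-f\,\theta_1\wedge\theta_2\, .
\end{equation*}
We can therefore write $\theta_1=\dd x$, $\theta_2=\dd y$ and $\xi+fx\,\dd y=\dd z$. The map $(x,y,z)\colon(M,g)\to(\mathbb{R}^3,g_f)$ is an orientation-preserving local isometry. It is a covering because $g$ is complete, and hence it is an isometry.

Conversely, on $(\mathrm{H}_3,g_f)$ set $\xi=\dd z-fx\,\dd y$ and let $\bar D$ be the flat connection for which $\dd x$, $\dd y$ and $\xi$ are parallel. Its torsion is the right-hand side of \eqref{eq:torsion}. So the metric connection $\bar D-f\,\xi\otimes J$ has torsion $-f\,u\times v$ and coincides with $D$. It follows that $D\xi=0$ and that \eqref{eq:flat} holds, whence $A=f^2\,\xi\otimes\xi$. If $\kappa f^2=1$, Lemmas \ref{lemma:projection} and \ref{lemma:parallel} apply.
\end{proof}

\noindent
We arrive at the classification theorem of \cite[\S 4.3]{MMS}. We include in the list the trivial solitons, which are left implicit there.

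\begin{theorem}
\label{thm:main}
Let $M$ be a compact three-manifold. A triple $(g,\varphi,f)$ is a strong Heterotic soliton if and only if $\varphi=0$, $f$ is constant and one of the following holds:
\begin{enumerate}
\item $f=0$ and $g$ is flat, so that the soliton is trivial.
\item $\kappa f^2=1$ and $(M,g)$ is, as an oriented Riemannian manifold, a quotient of the Heisenberg group with the left-invariant metric $g_f$.
\item $\kappa f^2=3$ and $g$ is hyperbolic, of sectional curvature $-\frac{1}{4\kappa}$.
\end{enumerate}
\end{theorem}

\begin{proof}
By Lemmas \ref{lemma:dilaton}, \ref{lemma:projection} and \ref{lemma:parallel}, the triple is a strong soliton if and only if $\varphi=0$, $f$ is constant and $\kappa A$ is a $D$-parallel orthogonal projection of rank $\kappa f^2\in\{0,1,2,3\}$. For $\kappa f^2\in\{0,3\}$ the last condition means $A=\frac13f^2\,\Id$. By \eqref{eq:A} this is $G=\frac1{12}f^2\,\Id$, that is, $g$ has constant sectional curvature $-\frac1{12}f^2$. For $\kappa f^2\in\{1,2\}$ we apply Proposition \ref{prop:Heisenberg} to the universal cover of $M$.
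\end{proof}

\begin{remark}
With $\varphi=0$, Equation \eqref{eq:A} and Lemma \ref{lemma:projection} give $\Ric^g=\kappa^{-1}P-\frac12f^2\,\Id$. For ranks one, two and three the eigenvalues of $\kappa\,\Ric^g$ are therefore $(\frac12,-\frac12,-\frac12)$, $(0,0,-1)$ and $(-\frac12,-\frac12,-\frac12)$. These are the three cases found in \cite[\S 4.2]{MMS}.
\end{remark}

\section{Einstein Heterotic solitons}
\label{sec:Einstein}

Proposition \ref{prop:system} also gives quick proofs of the theorems on compact Einstein solitons in \cite[\S 4.2, \S 5.2]{MMS}. In this section $M$ is compact and the strong condition is not assumed.

\subsection{Constancy of the dilaton}

\begin{theorem}
If $(g,\varphi,f)$ is a Heterotic soliton on $M$ and $g$ is Einstein, then $\varphi=0$ and $f$ is constant.
\end{theorem}

\begin{proof}
If $f$ vanishes identically, we integrate \eqref{eq:dilaton}. Otherwise $f$ has no zeros, since \eqref{eq:Maxwell} is a linear differential equation along every curve, and $\varphi=\dd\log|f|$. Write $G=c\,\Id$ with $c$ constant, so that $\Ric^g=-2c\,g$. Adding the trace of \eqref{eq:Einstein} to \eqref{eq:dilaton} gives:
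\begin{equation*}
3c=\tfrac14f^2-\tfrac32\delta\varphi-|\varphi|^2\, .
\end{equation*}
At a minimum of $\log|f|$ we have $\varphi=0$ and $\delta\varphi\leq0$, so $c>0$.

Modulo multiples of the identity, \eqref{eq:A} gives $A^s\equiv0$ and $A^\ast A\equiv-\frac14\dd f\otimes\dd f$. By \eqref{eq:Maxwell} and \eqref{eq:Einstein}, the closed one-form $X=e^{\kappa f^2/8}\varphi$ thus satisfies $\nabla X=\lambda\,\Id$ for some function $\lambda$. Bochner's formula yields:
\begin{equation*}
-2c\int_M|X|^2\nu=\int_M\big((\delta X)^2-|\nabla X|^2\big)\nu=6\int_M\lambda^2\nu\, .
\end{equation*}
Hence $X=0$, so $\varphi=0$ and $\dd f=0$.
\end{proof}

\subsection{Essential deformations}

By the previous theorem and Lemma \ref{lemma:projection}, a non-trivial Einstein soliton satisfies:
\begin{equation*}
\kappa A=\Id\, ,\qquad\kappa f^2=3\, ,\qquad G=c\,\Id\, ,\qquad c=\tfrac1{12}f^2\, .
\end{equation*}
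Near such a soliton, \eqref{eq:Maxwell} is solved by $\varphi=\dd f/f$. As in \cite{MMS}, an \emph{essential deformation} is a first-order variation $(h,\sigma)$ of $(g,f)$ that solves the linearization of the remaining equations and for which $h$ is divergence-free.

We use two standard facts about a divergence-free symmetric tensor $h$, with trace-free part $h_0$, on a compact three-manifold of constant curvature $-c$. They are the first variation of the Ricci tensor \cite[1.174]{Besse} and the inequality given by the Weitzenb\"ock formula for $TM$-valued one-forms \cite[Chapter 12]{Besse}:
\begin{equation}
\label{eq:standard}
2(\dd_g\Ric)(h)=\nabla^\ast\nabla h-6c\,h_0-\nabla\dd\Tr h\, ,\qquad\int_M|\nabla h|^2\nu\geq3c\int_M|h_0|^2\nu\, .
\end{equation}
As is done in \cite{MPSII} for the torsionless system, we reduce the problem to the classical infinitesimal rigidity of hyperbolic metrics \cite{Koiso}, whose proof is recalled in the last paragraph below.

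\begin{theorem}
A non-trivial Einstein Heterotic soliton on $M$ has no non-zero essential deformation.
\end{theorem}

\begin{proof}
Let a dot denote the variation along an essential deformation $(h,\sigma)$, with $A$ and $G$ regarded as endomorphisms. Put $\psi=\sigma/f$, so that $\dot\varphi=\dd\psi$. By \eqref{eq:A}, the variation of $A^s$ is $B=\dot G+\frac12f^2\psi\,\Id$. Since $\kappa A=\Id$, the variation of $\kappa A^\ast A$ is $2B$. Hence \eqref{eq:Einstein} and \eqref{eq:dilaton} linearize to:
\begin{equation*}
B=\nabla\dd\psi+\tfrac12(\Delta\psi)\,\Id\, ,\qquad\Delta\psi+2\Tr B=2f^2\psi\, ,
\end{equation*}
and together they give $\Delta\psi=f^2\psi$. The Einstein tensor of every metric is divergence-free, and $c\,\Id$ is parallel for every connection, so $\dot G$ is divergence-free. The divergence of the first equation is therefore:
\begin{equation*}
\tfrac12f^2\,\dd\psi=\Ric^g(\dd\psi)-\tfrac12\dd\Delta\psi=-\tfrac23f^2\,\dd\psi\, .
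\end{equation*}
Thus $\dd\psi=0$, and then $\psi=f^{-2}\Delta\psi=0$. Consequently $\sigma=0$ and $\dot G=0$.

The Ricci endomorphism $G-(\Tr G)\,\Id$ is then stationary too, which means that $(\dd_g\Ric)(h)=-2c\,h$. Taking the trace in \eqref{eq:standard} we get $(\Delta+2c)\Tr h=0$, so $\Tr h=0$ and $\nabla^\ast\nabla h=2c\,h$. The inequality in \eqref{eq:standard} now forces $h=0$.
\end{proof}

\appendix

\section{Curvature of metric connections in three dimensions}
\label{app:curvature}

\begin{lemma}
\label{lemma:curvature}
The endomorphism $A$ defined by \eqref{eq:defA} is given by \eqref{eq:A}, and:
\begin{gather*}
\Ric^D(v,w)=\langle v,Aw\rangle-(\Tr A)\langle v,w\rangle\, ,\\
(\mR\circ\mR)(v,w)=|A|^2\langle v,w\rangle-\langle Av,Aw\rangle\, ,\qquad|\mR|^2=|A|^2\, .
\end{gather*}
\end{lemma}

\begin{proof}
The identity $\sum_i\epsilon_{api}\epsilon_{bqi}=\delta_{ab}\delta_{pq}-\delta_{aq}\delta_{pb}$ shows that every endomorphism $B$ satisfies:
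\begin{equation*}
\sum_i\langle B(v\times e_i),w\times e_i\rangle=(\Tr B)\langle v,w\rangle-\langle v,Bw\rangle\, .
\end{equation*}
The left-hand side equals $\Ric^D(v,w)$ for $B=-A$ and $(\mR\circ\mR)(v,w)$ for $B=A^\ast A$. This proves the first two formulas, and the third is half the trace of the second.

For $f=0$ the first formula reads $\Ric^g=A-(\Tr A)\,\Id$, that is, $A=G$. In general, $D_u=\nabla_u-\frac12fL_u$ with $L_uw=u\times w$ and $[L_u,L_v]=L_{u\times v}$. Therefore:
\begin{equation*}
A(u\times v)=G(u\times v)-\tfrac12\big(u(f)\,v-v(f)\,u\big)+\tfrac14f^2\,u\times v\, .
\end{equation*}
Since $v(f)\,u-u(f)\,v=\dd f\times(u\times v)$, this is \eqref{eq:A}.
\end{proof}

\begin{thebibliography}{9}

\bibitem{BR}
E.~A.~Bergshoeff and M.~de Roo, \emph{The quartic effective action of the heterotic string and supersymmetry}, Nucl. Phys. B \textbf{328} (1989), 439--468.

\bibitem{Besse}
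A.~L.~Besse, \emph{Einstein Manifolds}, Springer, Berlin, 1987.

\bibitem{Koiso}
N.~Koiso, \emph{Non-deformability of Einstein metrics}, Osaka J. Math. \textbf{15} (1978), 419--433.

\bibitem{MMS4d}
A.~Moroianu, \'A.~Murcia and C.~S.~Shahbazi, \emph{Heterotic solitons on four-manifolds}, New York J. Math. \textbf{28} (2022), 1463--1497.

\bibitem{MMS}
A.~Moroianu, \'A.~J.~Murcia and C.~S.~Shahbazi, \emph{The Heterotic-Ricci flow and its three-dimensional solitons}, J. Geom. Anal. \textbf{34} (2024), article 122. Section numbers refer to arXiv:2305.11069.

\bibitem{MPSI}
A.~Moroianu, M.~Pino Carmona and C.~S.~Shahbazi, \emph{Three-dimensional compact Heterotic solitons with parallel torsion}, arXiv:2601.10270.

\bibitem{MPSII}
A.~Moroianu, M.~Pino Carmona and C.~S.~Shahbazi, \emph{Torsionless three-dimensional Heterotic solitons with harmonic curvature are rigid}, arXiv:2603.03272.

\end{thebibliography}

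\end{document}
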